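\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{\sc Example}

\begin{document}
\title{Rigidity of Carnot groups via Lie's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Ottazzi--Warhurst criterion for the rigidity of Carnot groups with respect to $C^2$ contact maps. A dimension count and Lie's theorem on common eigenvectors replace both prolongation theory and commutative algebra. The same argument gives the Liouville theorem for conformal maps of Carnot groups.
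\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\n=\g_{-s}\oplus\cdots\oplus\g_{-1}$ be a stratified real Lie algebra, so that $[\g_{-1},\g_{-j}]=\g_{-j-1}$ for $1\le j\le s$, with $\g_{-s-1}=\{0\}$. The corresponding connected and simply connected Lie group $N$, together with an inner product on $\g_{-1}$, is a \emph{Carnot group}. The left translates of $\g_{-1}$ form the \emph{horizontal bundle} $\mathcal H$. A \emph{contact map} on a domain $\Omega\subseteq N$, that is, on a nonempty connected open set, is a $C^2$ local diffeomorphism $f:\Omega\to N$ whose differential preserves $\mathcal H$.

The group $N$ is \emph{rigid} if the contact maps on each domain form a finite dimensional space, and \emph{nonrigid} if this fails. To be definite, we call a space of maps finite dimensional when it admits an injection into a Euclidean space which is continuous for the local $C^1$ topology.

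Write $\h_0(\n)$ for the space of strata preserving derivations of $\n$ which vanish on $[\n,\n]$, and let a subscript $\C$ denote complexification. Our purpose is to give a simple proof of the following theorem of Ottazzi and Warhurst \cite[Theorem~1]{OW}.

\begin{theorem}\label{main1}
For a Carnot group $N$ with Lie algebra $\n$, the following are equivalent:
\begin{itemize}
\item[(i)] $N$ is nonrigid;
\item[(ii)] $\h_0(\n)_\C$ contains an element of rank $1$;
\item[(iii)] there is a nonzero $A\in(\g_{-1})_\C$ such that $\ad A:\n_\C\to\n_\C$ has rank $0$ or $1$.
\end{itemize}
\end{theorem}

The proof describes both alternatives explicitly, so little depends on our convention about dimension. If (ii) holds, then the polynomial contact vector fields form an infinite dimensional space, and every bounded domain carries injective families of smooth contact maps with arbitrarily many parameters. If (ii) fails, then the contact vector fields are polynomial and form a finite dimensional Lie algebra. In that case every contact map is real analytic, and is determined by its value at one point and the automorphism which it induces on this algebra.

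The difficulty lies in (i) $\Rightarrow$ (ii). The proof in \cite{OW} combines two theorems, as do the related results of Doubrov and Radko \cite{DR} and Kruglikov \cite{Kru}. The first, due to Tanaka \cite[\S11]{Tan}, reduces the finiteness of the Tanaka prolongation of $\n$ to that of the Singer--Sternberg prolongation of $\h_0(\n)$. The second is the rank one criterion for the latter prolongation \cite{GQS,Spe}. In \cite{OW} the first theorem is quoted and the second is derived from the Nullstellensatz. Marini, Medori and Nacinovich \cite{MMN} prove both by means of graded duality and associated primes. One must then also relate the Tanaka prolongation to the contact vector fields.

We use none of these results. Instead we show directly that if the space of polynomial contact fields is infinite dimensional, then the contact equations have an exponential solution $e^\xi a$, where $\xi$ is a nonzero character of $\n$ and $0\neq a\in\n_\C$. Substitution in the equations shows that the horizontal part of $a$ satisfies (iii). The solution is produced in Lemma~\ref{key}, whose only ingredient beyond counting dimensions is Lie's theorem: a solvable Lie algebra of endomorphisms of a nonzero finite dimensional complex vector space has a common eigenvector.

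The closest precedent for that lemma is a step in Tanaka's proof, \cite[Lemma~11.4]{Tan}, in the form given in \cite[\S2.2]{MMN}. There a central commutator acts bijectively in high degrees of a graded module, and a trace on a sum of consecutive homogeneous components shows that these components vanish. Our space $E$ below is a version of this sum. We depart from that argument in two ways. We find the operator which acts bijectively by running through a fixed basis of $\n$, so no associated primes or generic choices are needed. We also allow this operator to be horizontal, and take an eigenvector rather than a trace. The eigenvector supplies the rank one element, so no second theorem is needed.

The remaining steps are elementary and follow known lines; we prove them in full. The equivalence of (ii) and (iii) is treated as in \cite{OW,DR}. The construction in (ii) $\Rightarrow$ (i) uses the chain of iterated brackets in \cite[Theorem~1]{DR}, and for real $A$ this implication goes back to Ottazzi \cite{Ott}. The passage from vector fields to maps is that of \cite{OW}. Compare also Lelmi \cite{Lel}, who extends it to $C^1$ maps.

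The method also yields the Liouville theorem of \cite[Theorem~2]{OW}, which was later sharpened in \cite{CO}.

\begin{theorem}\label{main2}
If the Carnot group $N$ is neither $\R$ nor $\R^2$, then the $1$-quasiconformal maps on any domain of $N$ form a finite dimensional space.
\end{theorem}

Here, as in \cite{OW}, we quote the smoothness of $1$-quasiconformal maps from Capogna and Cowling \cite{CC}. That result plays no part in Theorem~\ref{main1}.

Section~\ref{prelim} sets up the contact equations and studies their exponential solutions. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~\ref{proof1} and~\ref{liouville}.

\section{Preliminaries}\label{prelim}

\subsection{Contact vector fields}

We identify $N$ with $\n$ by the exponential map, so that the group law is polynomial, and write $\tau_p$ for left translation by $p$. For $X\in\n$, let $\tilde X$ and $X^R$ be the left and right invariant vector fields equal to $X$ at the identity $e$. They act componentwise on vector valued functions, and
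\[
[X^R,\tilde Y]=0,\qquad [X^R,Y^R]=-[X,Y]^R .
\]

A $C^1$ vector field $U$ on $\Omega$ is a \emph{contact field} if $[V,U]$ is horizontal for every horizontal $C^1$ field $V$. The flow of a smooth contact field consists of contact maps. Every $X^R$ is a contact field. The pullback of a contact field by a contact map is again a contact field, because $C^2$ local diffeomorphisms preserve $C^1$ fields and their brackets.

We identify $U$ with the function $u=u_1+\dots+u_s:\Omega\to\n$ defined by $U_p=(\tau_p)_*u(p)$, where $u_j$ takes values in $\g_{-j}$. Then $[\tilde X,U]$ corresponds to $\tilde Xu+[X,u]$. By the Leibniz rule it suffices to test the contact condition on left invariant fields $V$. Hence $U$ is a contact field if and only if
\begin{equation}\label{contact}
\tilde Xu_{j+1}+[X,u_j]=0\qquad\text{for all } X\in\g_{-1},\ j\ge1 .
\end{equation}
Components of index greater than $s$ are always taken to be zero. The system \eqref{contact} makes sense for $\n_\C$-valued functions and formal power series. Its smooth solutions are preserved by $u\mapsto u\circ\tau_p$ and by $u\mapsto X^Ru$.

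\subsection{Polynomial and formal solutions}\label{grading}

The dilation $\delta_t$ multiplies $\g_{-j}$ by $t^j$, and a polynomial $q$ on $N$ is \emph{homogeneous of weight $m$} if $q\circ\delta_t=t^mq$. For $X\in\g_{-d}$, the operators $\tilde X$ and $X^R$ have polynomial coefficients and lower weights by $d$.

Let $P_k$ be the space of polynomial maps $u:N\to\n_\C$ such that each $u_j$ is homogeneous of weight $k+j$. It is finite dimensional, it vanishes for $k<-s$, and $X^RP_k\subseteq P_{k-d}$ for $X\in\g_{-d}$. The polynomial maps form the direct sum $\bigoplus_kP_k$, and the formal power series at $e$ form the product $\prod_kP_k$.

Let $L_k$ be the space of solutions of \eqref{contact} in $P_k$. For $u\in P_k$ the left side of \eqref{contact} is homogeneous of weight $k+j$, so a formal series is a solution exactly when its component in each $P_k$ is one. Thus the spaces of polynomial and of formal solutions are
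\[
L=\bigoplus_kL_k\qquad\text{and}\qquad \hat L=\prod_kL_k .
\]
Both are stable under every $X^R$. Since the equations are real, $L$ is the complexification of the Lie algebra $L_\R$ of polynomial contact fields.

\subsection{Exponential solutions}

A \emph{character} is a linear form $\xi:\n_\C\to\C$ which vanishes on $[\n,\n]$. As a function on $N$ it satisfies $\xi(pq)=\xi(p)+\xi(q)$, by the Baker--Campbell--Hausdorff formula. Therefore
\[
\tilde X\xi=X^R\xi=\xi(X)\qquad\text{for all }X\in\n .
\]
The next lemma does not involve the particular equations \eqref{contact}.

\begin{lemma}\label{key}
Let $S_k\subseteq P_k$ be complex subspaces such that $S=\bigoplus_kS_k$ is infinite dimensional and stable under every $X^R$. Then $\prod_kS_k$ contains a series $e^\xi a$, where $\xi$ is a nonzero character and $a\in\n_\C$ is nonzero.
\end{lemma}

\begin{proof}
Form a basis $Z_1,\dots,Z_\nu$ of $\n$ by listing bases of $\g_{-s},\dots,\g_{-1}$ in this order. Then $[\n,Z_j]$ lies in the span of $Z_1,\dots,Z_{j-1}$. Consider the graded subspaces
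\[
K_i=\{u\in S \mid Z_1^Ru=\dots=Z_i^Ru=0\},\qquad 0\le i\le\nu .
\]
The space $K_0=S$ is infinite dimensional, while $K_\nu$ consists of constants. So there is an $i$ for which $M=K_{i-1}$ is infinite dimensional and $K_i$ is finite dimensional. Put $Z=Z_i$, let $\g_{-d}$ be the stratum containing $Z$, and write $M_k=M\cap P_k$. For $X\in\n$ and $j\le i$, the operator $[X^R,Z_j^R]=-[X,Z_j]^R$ annihilates $M$. Hence every $X^R$ preserves $M$ and commutes with $Z^R$ on $M$.

The kernel of $Z^R$ on $M$ is $K_i$, so the map
\begin{equation}\label{shift}
Z^R:M_{k+d}\longrightarrow M_k
\end{equation}
is injective for large $k$. Along each residue class modulo $d$, the integers $\dim M_k$ are therefore eventually nonincreasing, and so eventually constant. Thus there is a $k_0$ such that \eqref{shift} is bijective for all $k\ge k_0$.

Now set
\[
E=\Big\{u\in\prod_kM_k \ \Big|\ Z^Ru=u\Big\}.
\]
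In terms of the components $u^{(k)}\in M_k$, the condition reads $Z^Ru^{(k+d)}=u^{(k)}$ for all $k$. The components with $k_0\le k<k_0+d$ can be chosen freely. They determine the lower ones by applying \eqref{shift}, and the higher ones by inverting it. Hence
\[
E\cong M_{k_0}\oplus\dots\oplus M_{k_0+d-1}
\]
is finite dimensional. It is nonzero, for otherwise $M_k=\{0\}$ for all $k\ge k_0$ and $M$ would be finite dimensional.

The operators $X^R$ preserve $E$ and span a nilpotent Lie algebra. By Lie's theorem there are a nonzero $u\in E$ and a linear form $\xi$ such that $X^Ru=\xi(X)u$ for all $X\in\n$. Commutators annihilate $u$, so $\xi$ is a character, and it is nonzero because $\xi(Z)=1$. Finally, the formal series $e^{-\xi}u$ is annihilated by the frame $Z_1^R,\dots,Z_\nu^R$, and so it is a constant $a\ne0$.
\end{proof}

\begin{ex}
Let $N=\R^n$, let $\g\subseteq\mathfrak{gl}(n,\R)$ be a subalgebra, and let $S$ consist of the polynomial maps whose differential lies in $\g_\C$ at every point. For $k\ge0$, the space $S_k$ is the complexified $k$-th Singer--Sternberg prolongation of $\g$. The differential of $e^\xi a$ at the origin is the rank one map $X\mapsto\xi(X)a$. So in the abelian case Lemma~\ref{key} recovers the fact \cite{GQS,Spe} that $\g_\C$ contains an element of rank $1$ whenever $\g$ is of infinite type.
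\end{ex}

\subsection{Complex characteristics}\label{characteristics}

Let $\xi$ be a nonzero character and let $0\neq A\in(\g_{-1})_\C$. We call $(\xi,A)$ a \emph{characteristic pair} if $[A,\ker\xi]=\{0\}$.

The strata preserving endomorphisms of $\n_\C$ which have rank $1$ and vanish on $[\n,\n]$ are the maps $X\mapsto\xi(X)A$, with $\xi$ a nonzero character and $0\ne A\in(\g_{-1})_\C$. Such a map is a derivation if and only if
\[
\xi(X)[A,Y]=\xi(Y)[A,X]\qquad\text{for all }X,Y\in\n_\C,
\]
that is, if and only if $\ad A$ vanishes on $\ker\xi$. Thus \emph{condition} (ii) \emph{says precisely that a characteristic pair exists}.

\begin{lemma}\label{pair}
Let $\xi$ be a nonzero character and let $0\ne a=a_1+\dots+a_s$, with $a_j\in(\g_{-j})_\C$. If $e^\xi a$ solves \eqref{contact}, then $(\xi,a_1)$ is a characteristic pair.
\end{lemma}

\begin{proof}
Substitution in \eqref{contact} shows that every $X\in\g_{-1}$ satisfies
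\begin{equation}\label{chain}
[X,a_j]=-\xi(X)\,a_{j+1}\qquad\text{for all }j\ge1 .
\end{equation}
Since $\xi$ does not vanish on $\g_{-1}$, the equality $a_1=0$ would force $a=0$. So $a_1\neq0$. If $X$ and $Y$ satisfy \eqref{chain}, then
\[
[[X,Y],a_j]=\big(\xi(Y)\xi(X)-\xi(X)\xi(Y)\big)a_{j+2}=0=-\xi([X,Y])\,a_{j+1},
\]
so $[X,Y]$ satisfies it too. As $\g_{-1}$ generates $\n$, equation \eqref{chain} holds for all $X\in\n_\C$. The case $j=1$ gives $[a_1,\ker\xi]=\{0\}$.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{proof1}

(ii) $\Rightarrow$ (iii).
If $(\xi,A)$ is a characteristic pair, then $\ad A$ vanishes on a hyperplane, so its rank is at most $1$.

\medskip
(iii) $\Rightarrow$ (ii).
If $\ad A=0$, then $A$ forms a characteristic pair with any nonzero character. If $\ad A$ has rank $1$, it does not vanish on the generating subspace $\g_{-1}$, so its image is a line $\C B\subseteq(\g_{-2})_\C$. Write $[A,X]=\xi(X)B$. Since $\ad A$ maps $[\n,\n]$ into $\bigoplus_{j\ge3}(\g_{-j})_\C$, the form $\xi$ vanishes on $[\n,\n]$. Thus $(\xi,A)$ is a characteristic pair.

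\medskip
(ii) $\Rightarrow$ (i).
Let $(\xi,A)$ be a characteristic pair. Choose $Y\in(\g_{-1})_\C$ with $\xi(Y)=1$, and define $a_j\in(\g_{-j})_\C$ by $a_1=A$ and $a_{j+1}=-[Y,a_j]$. The centraliser of the ideal $\ker\xi$ is an ideal containing $A$, so it contains every $a_j$. As $X-\xi(X)Y\in\ker\xi$, it follows that \eqref{chain} holds for all $X$. Consequently, for each polynomial $h$ in one variable, the map
\[
u=\sum_{j=1}^s h^{(s-j)}(\xi)\,a_j
\]
solves \eqref{contact}. Indeed, $\tilde Xu_{j+1}=\xi(X)h^{(s-j)}(\xi)a_{j+1}=-[X,u_j]$. Since $u_1=h^{(s-1)}(\xi)A$, the space $L$ is infinite dimensional, and so is $L_\R$.

Let $\Omega$ be a bounded domain and let $W\subset L_\R$ be a subspace of any finite dimension $m$. For small $U\in W$, the time one flow $F_U$ is a smooth contact map on $\Omega$. Choose points $p_1,\dots,p_l\in\Omega$ such that $U\mapsto(U_{p_1},\dots,U_{p_l})$ is injective on $W$. This map is the differential at $0$ of $U\mapsto(F_U(p_1),\dots,F_U(p_l))$, so $U\mapsto F_U$ is injective near $0$. We have thus continuously injected an $m$-dimensional ball into the space of contact maps on $\Omega$. As $m$ is arbitrary, invariance of domain shows that this space is not finite dimensional.

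\medskip
(i) $\Rightarrow$ (ii).
Suppose that there is no characteristic pair. By Lemmas~\ref{key} and~\ref{pair}, the space $L$ is finite dimensional, and so $\hat L=L$. We deduce that $N$ is rigid, considering in turn smooth fields, $C^1$ fields and maps on a domain $\Omega$.

Let $u$ be a smooth solution of \eqref{contact} on $\Omega$, and let $r$ exceed the ordinary degree of every element of $L$. For each $p\in\Omega$, the Taylor series of $u\circ\tau_p$ at $e$ lies in $\hat L=L$. Hence
\[
\tilde X^ru(p)=\frac{d^r}{dt^r}\,u(p\exp tX)\Big|_{t=0}=0\qquad\text{for all }p\in\Omega,\ X\in\n .
\]
So $t\mapsto u(p\exp tX)$ has vanishing $r$-th derivative wherever it is defined, and $u\circ\tau_p$ equals its Taylor polynomial on a Euclidean ball about $e$. Thus $u$ is locally polynomial. As $\Omega$ is connected, $u$ is the restriction of a single polynomial solution, that is, of an element of $L$.

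Next let $u$ be a $C^1$ solution, and let $\rho_\varepsilon$ be a smooth approximate identity on $N$ whose supports shrink to $e$. On any relatively compact subdomain of $\Omega$, the functions
\[
p\longmapsto\int_N\rho_\varepsilon(q)\,u(qp)\,dq
\]
are smooth solutions for small $\varepsilon$, and they converge uniformly to $u$. They lie in the restriction of $L$ to the subdomain, which is finite dimensional and hence closed. So $u$ is again locally polynomial, and every contact field on $\Omega$ is the restriction of a unique element of $L_\R$.

Finally let $f:\Omega\to N$ be a contact map. By the previous paragraph, pullback defines a homomorphism $f^*:L_\R\to L_\R$. It is injective, since $f(\Omega)$ is open, and is therefore an automorphism. Fix $p\in\Omega$. For small $X\in\n$, let $\gamma(X)$ be the point reached from $p$ at time one along the polynomial field $f^*X^R$. The map $\gamma$ is real analytic, and its differential at $0$ is the isomorphism $X\mapsto(f^*X^R)_p$. Since $f$ carries integral curves of $f^*X^R$ to those of $X^R$, we have
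\[
f(\gamma(X))=\exp(X)f(p).
\]
Thus $f$ is real analytic near $p$, and its germ there is determined by $f(p)$ and $f^*$. As $p$ was arbitrary, $f$ is analytic on the connected set $\Omega$. It follows that
\[
f\longmapsto(f(p),f^*)\in N\times\Aut(L_\R)
\]
is injective. This map is continuous for the local $C^1$ topology, because an element of $L_\R$ is determined by its values at a fixed finite set of points of $\Omega$. Hence $N$ is rigid. \qed

\section{The Liouville theorem}\label{liouville}

The inner product on $\g_{-1}$ gives a left invariant metric on $\mathcal H$. The Carnot--Carath\'eodory distance $d(p,q)$ is the infimum of the lengths of horizontal curves from $p$ to $q$. A homeomorphism $f$ between domains is \emph{$1$-quasiconformal} if at every point $p$
\[
\limsup_{t\to0}\frac{\max\{d(f(p),f(q))\mid d(p,q)=t\}}{\min\{d(f(p),f(q))\mid d(p,q)=t\}}\le1 .
\]
By \cite{CC}, such a map is \emph{conformal}: it is a $C^\infty$ contact map whose differential restricts to a similarity on each horizontal space. It therefore suffices to consider conformal maps.

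A contact field $U$ is \emph{conformal} if there is a function $\lambda$ such that
\[
U\langle V,W\rangle+\langle[V,U],W\rangle+\langle V,[W,U]\rangle=\lambda\langle V,W\rangle
\]
for all smooth horizontal fields $V$ and $W$. Multiplying the metric by a smooth positive function only changes $\lambda$, so pullback by a conformal map preserves conformal fields. Every $X^R$ is conformal. The left side is linear over functions in $V$ and $W$, so the condition is equivalent to
\begin{equation}\label{conformal}
\langle\tilde Xu_1,Y\rangle+\langle X,\tilde Yu_1\rangle=\lambda\langle X,Y\rangle\qquad\text{for all }X,Y\in\g_{-1}.
\end{equation}
We extend the inner product complex bilinearly and put $n=\dim\g_{-1}$. Taking traces shows that $n\lambda$ is twice the trace of $X\mapsto\tilde Xu_1$. Hence \eqref{conformal} is a real linear left invariant system for $u$ alone, and both of its sides have weight $k$ when $u\in P_k$.

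\begin{proof}[Proof of Theorem~\ref{main2}]
Let $S$ be the space of complex polynomial solutions of \eqref{contact} and \eqref{conformal}. As in Section~\ref{grading}, it is graded and stable under every $X^R$. Suppose that it is infinite dimensional. Lemmas~\ref{key} and~\ref{pair} give a solution $e^\xi a$ of both systems for which $(\xi,A)$ is a characteristic pair, where $A=a_1$. At the identity, \eqref{conformal} becomes
\[
\xi(X)\langle A,Y\rangle+\xi(Y)\langle A,X\rangle=\frac{2\xi(A)}{n}\langle X,Y\rangle .
\]
The left side is the symmetric product of two nonzero linear forms, so it is a bilinear form of rank $1$ or $2$. Therefore $\xi(A)\ne0$ and $n\le2$. The first conclusion gives $\n_\C=\C A\oplus\ker\xi$, so $A$ is central. By the second, $\n_\C$ is generated by $A$ and at most one other vector. Thus $\n$ is abelian and $N$ is $\R$ or $\R^2$, contrary to the hypothesis.

So $S$ is finite dimensional. The last three paragraphs of Section~\ref{proof1} now apply with $S$ in place of $L$, and with conformal fields and maps in place of contact ones. They show that $f\mapsto(f(p),f^*)$ is a continuous injection of the conformal maps on a domain into $N\times\Aut(S_\R)$, where $S_\R$ is the Lie algebra of real polynomial conformal fields.
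\end{proof}

\begin{thebibliography}{99}

\bibitem{CC} L. Capogna and M. Cowling, \emph{Conformality and $Q$-harmonicity in Carnot groups}, Duke Math. J. \textbf{135} (2006), 455--479.

\bibitem{CO} M. G. Cowling and A. Ottazzi, \emph{Conformal maps of Carnot groups}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015), 203--213.

\bibitem{DR} B. Doubrov and O. Radko, \emph{Graded nilpotent Lie algebras of infinite type}, J. Lie Theory \textbf{20} (2010), 525--541.

\bibitem{GQS} V. Guillemin, D. Quillen and S. Sternberg, \emph{The classification of the irreducible complex algebras of infinite type}, J. Analyse Math. \textbf{18} (1967), 107--112.

\bibitem{Kru} B. Kruglikov, \emph{Finite-dimensionality in Tanaka theory}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 75--90.

\bibitem{Lel} J. Lelmi, \emph{On the smoothness of $C^1$-contact maps in $C^\infty$-rigid Carnot groups}, arXiv:2006.06772.

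\bibitem{MMN} S. Marini, C. Medori and M. Nacinovich, \emph{$\mathfrak L$-prolongations of graded Lie algebras}, arXiv:1806.09376.

\bibitem{Ott} A. Ottazzi, \emph{A sufficient condition for nonrigidity of Carnot groups}, Math. Z. \textbf{259} (2008), 617--629.

\bibitem{OW} A. Ottazzi and B. Warhurst, \emph{Contact and $1$-quasiconformal maps on Carnot groups}, J. Lie Theory \textbf{21} (2011), 787--811; arXiv:1001.3817.

\bibitem{Spe} D. C. Spencer, \emph{Overdetermined systems of linear partial differential equations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 179--239.

\bibitem{Tan} N. Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. \textbf{10} (1970), 1--82.

\end{thebibliography}

\end{document}
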